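# REPEATED COUPLING-INDUCED SWITCHING BETWEEN STABLE IN-PHASE AND ANTI-PHASE SYNCHRONIZATION IN DELAY-COUPLED LASERS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We consider weakly damped lasers whose pumps are modulated by each other's delayed intensity. The same equations describe coupled epidemics. Simulations have indicated a transition between in-phase and anti-phase synchronization when the coupling is changed. We prove that such transitions occur repeatedly between exponentially stable periodic states. Let $\tau$ be the delay and $\varepsilon^2\ll1$ the ratio of the photon and carrier lifetimes. Near threshold and at strong coupling, for $1\ll\tau\ll\varepsilon^{-2}$, raising the coupling crosses of order $\tau$ disjoint windows in which the two regimes are alternately stable. For $\tau\gg\varepsilon^{-2}$ both regimes are stable at every coupling in these ranges. The stable states exist on every strongly connected network. For two lasers at fixed delay we also obtain a stability criterion valid at all amplitudes.

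## INTRODUCTION

Coupled oscillators may peak together or take turns. For lasers this affects the use of synchronization in communication. For epidemics it decides whether outbreaks in different populations coincide.

Kim et al. [1] introduced a model of two opto-electronically coupled lasers that covers both settings. Shahverdiev, Bayramov and Shore [2] simulated it and reported complete synchronization at one choice of the couplings and inverse synchronization at another. They gave no stability analysis and no rule for locating the transitions.

Carr et al. [3] studied the Hopf bifurcations of this model and derived formal small-amplitude equations. For a single laser with delayed feedback, Pieroux, Erneux and Otsuka [4] obtained cascades of periodic branches from a solvability condition, and our existence argument follows their idea. Grigorieva and Kaschenko [5] derived asymptotic maps for spiking coupled lasers and found regimes with stable or nearly stable phase shifts.

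In general delay equations, periodic orbits reappear as the delay grows, and their number increases linearly [6]. Their stability at large delay is governed by a delay-independent characteristic function [7]. Networks are treated through the eigenvalues of the coupling matrix [8,9]. We use all three ideas. These criteria are conditional, however: their spectral hypotheses must be checked for each orbit, which is usually done numerically.

In this paper we carry out the stability analysis for the laser model, with a bound on $\varepsilon$ that is independent of the delay and of the network. The main step is a second-order expansion of the characteristic function, which factorizes when the delayed signal arrives close to the phase of maximal energy transfer. To our knowledge, the resulting switching law and its crossover at $\tau\sim\varepsilon^{-2}$ are new.

## LASER AND EPIDEMIC MODELS

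The photon number $I$ and carrier number $N$ of a laser obey

$$\dot I=gIN-I/\tau_p,\qquad \dot N=P-gIN-N/\tau_c .$$

In the epidemic interpretation they count infectives and susceptibles. With the scaling of [2,3] and $\varepsilon^2=\tau_p/\tau_c$, pump-coupled lasers satisfy

$$\dot y_j=x_j(1+y_j),\qquad \dot x_j=-y_j-\varepsilon x_j(a+by_j)-\varepsilon K\sum_l Q_{jl}\,y_l(t-\tau). \tag{1}$$

Here $y_j>-1$ is the relative intensity deviation, and $a>0$ and $b$ are fixed. The matrix $Q$ is nonnegative and irreducible, with unit row sums.

Let $p$ be the period of $Q$. The lasers then carry labels $m_j$ modulo $p$, with $m_l=m_j-1$ whenever $Q_{jl}>0$. Bipartite undirected networks have $p=2$. The *pair* of [2], with $K_1=K_2=K$, has $Q_{12}=Q_{21}=1$.

Put $u_j=\ln(1+y_j)$, so that $x_j=\dot u_j$. Suppose that $u$ is a $T$-periodic solution of

$$\ddot u+y+\varepsilon\dot u(a+by)+\varepsilon K\,y(t-\theta T)=0,\qquad y=e^u-1, \tag{2}$$

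and that

$$\tau/T=\theta+n/p \tag{3}$$

for an integer $n\ge0$. Then $u_j(t)=u(t-m_jnT/p)$ solves (1). We call it a *state of index $n$*. For the pair it is in-phase, $y_1=y_2$, when $n$ is even. It is anti-phase, $y_2(t)=y_1(t-T/2)$, when $n$ is odd.

The literal identity $y_1=-y_2$ cannot hold for a nonconstant periodic solution of the pair. Adding the two equations would show that $z=\ln(1-y_1^2)$ satisfies $\ddot z+\varepsilon(a-b)\dot z=0$, so $z$ and $y_1$ would be constant.

Throughout, *stable* means locally exponentially orbitally stable. This holds if the Floquet multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle. A multiplier outside the circle implies instability [10]. We write $f\asymp g$ when $f/g$ lies between two positive constants.

## DIMENSIONLESS SOLITARY LASER

At $\varepsilon=0$, Eq. (2) is the Toda oscillator $\ddot u+e^u-1=0$, with energy $H=x^2/2+y-u$. Its period $T(H)$ increases from $2\pi$ to $\infty$, and $T'=dT/dH>0$ [11]. We take $u$ even and decreasing on $(0,T/2)$.

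Write $\langle f,g\rangle=\int_0^Tfg\,dt$ and $f_\pm(t)=f(t\pm s)$, where $s=\theta T$ and $0<\theta<1/2$. Define

$$J=\langle x,x\rangle=\langle u,y\rangle,\qquad G=-\langle x,y_-\rangle .$$

Then $J'=T$. To first order, $\varepsilon aJ$ is the energy lost per period and $\varepsilon KG$ is the energy gained.

Let $L_0=\partial_t^2+e^u$, and let $\eta=\partial_Hu$ at fixed $t/T$. Differentiating the equation and the energy gives

$$L_0\eta=\frac{2T'}{T}\dot x,\qquad x\dot\eta-\dot x\eta-\frac{T'}{T}x^2=1. \tag{4}$$

The solution $\eta-(T'/T)tx$ of $L_0v=0$ is not periodic, so the periodic kernel of $L_0$ is spanned by $x$. Let $L_0^+$ invert $L_0$ on $x^\perp$ and vanish on $x$. Put $\Pi v=(e^uv)_-$ and

$$\kappa=\frac{JT'}{T^2},\quad \rho=\frac{\partial\ln G}{\partial\ln J}\Big|_\theta,\quad k=\frac{a\kappa G_s}{G},\quad r=\frac{\kappa J}{G^2}\langle x,\Pi L_0^+\Pi x\rangle,\quad \Delta=\rho^2-4r. \tag{5}$$

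Let $\theta_*(T)$ maximize $G$, and let $K_*(T)=aJ/G$ at $\theta_*$. Then $d\ln K_*/d\ln J=1-\rho$. We call $T$ *admissible* if, at $\theta_*$,

$$\rho<1,\qquad 0<\Delta<1 .$$

**Lemma 1.**

(i) On $0<s<T/2$ we have $G>0$ and $G_{ss}<0$. In particular $\theta_*$ is unique.

(ii) $\rho>0$ for all $T$ and $\theta$.

(iii) All $T$ close enough to $2\pi$ and all large $T$ are admissible. Moreover $K_*\to a$ as $T\to2\pi$, and $K_*\sim aT/6$ as $T\to\infty$.

*Proof.* By parity, $G$ vanishes at $s=0$ and $s=T/2$. Also $G_s=\langle y,y_-\rangle$ and

$$G_{ss}=-\int_0^{T/2}\dot y\,(y_+-y_-)\,dt<0,$$

because both factors are negative. This proves (i).

*Identities.* Put $\alpha_1=\langle\eta,\Pi x\rangle$ and $\alpha_2=-\langle x,\Pi\eta\rangle$. Differentiating $G$ at fixed $\theta$, and pairing the first equation of (4) with $x_-$, we get

$$\partial_HG=\alpha_1+\alpha_2,\qquad \alpha_1-\alpha_2=2GT'/T. \tag{6}$$

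Integrating the second equation of (4), and then differentiating $J=\langle u,y\rangle$, we get

$$2\langle y,\eta\rangle=(1+\kappa)T,\qquad 2\langle e^u\eta,u\rangle=(1-3\kappa)T. \tag{7}$$

On periodic functions modulo constants, use the inner product

$$(f,g)=\int_0^Te^u(f-\bar f)(g-\bar g)\,dt,$$

where a bar denotes the mean with weight $e^u$. Define a positive compact self-adjoint operator $R$ by $-\partial_t^2Rf=e^u(f-\bar f)$. The equation $L_0v=-\ddot\phi$ then becomes $(1-R)v=-\phi$. The eigenvalue $1$ of $R$ belongs only to $x$. Let $\Gamma=(1-R)^{-1}$ on the orthogonal complement of $x$.

By (4), $\eta=(2T'/T)\Gamma u$. With $\xi=(x_--x_+)/2$, Eqs. (6) and (7) give

$$\frac1\kappa=3+\frac{4(u,\Gamma u)}{J},\qquad \rho=2\kappa\Big(1+\frac{2(\Gamma u,\xi)}{G}\Big). \tag{8}$$

At $\theta_*$ we have $(x_\pm,x)=G_s=0$. Since $\Pi x=-\ddot x_-$, at that point

$$r=-\kappa J\,(x_+,\Gamma x_-)/G^2. \tag{9}$$

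*Large periods.* Put $V^2=2e^{u(0)}$, $d=u(0)-u$ and $\ell=\ln V$. Energy conservation reads $\dot d^{\,2}=V^2(1-e^{-d})-2d$. For $d\le12\ell$, the right side equals $V^2(1-e^{-d})(1+O(\ell/V^2))$. Integration gives, uniformly for $|t|\le10\ell/V$,

$$e^u=\tfrac12V^2\operatorname{sech}^2(Vt/2)\,(1+o(1)),\qquad x=-V\tanh(Vt/2)+o(1). \tag{10}$$

On the rest of the period, $e^u=O(V^{-8})$ and $\dot x=1+o(1)$. Hence

$$T=\int_0^T e^u\,dt\sim2V,\qquad J\sim2V^3/3,\qquad (u,u)=O(V).$$

Let $F(t)=\int_0^te^u$. For even $f$, write the variance as a double integral of squared differences and apply Cauchy–Schwarz. This gives

$$(f,f)\le\langle\dot f,\dot f\rangle\;\frac2T\int_0^{T/2}F\,(T/2-F)\,dt .$$

By (10), the last factor tends to $2\int_0^\infty(\tanh z-\tanh^2z)\,dz=2(1-\ln2)<2/3$. So $R<2/3$ on even functions.

On odd functions, $x$ is the Dirichlet ground state on $(0,T/2)$. By min–max, the second Dirichlet eigenvalue of $-\ddot f=\mu e^uf$ is at least the second Neumann eigenvalue. Therefore $\|\Gamma\|\le3$.

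The equation $G_s=0$ reads $\langle e^u,(e^u)_-\rangle=T$. For $\sigma=Vs\in[\ell,3\ell]$, Eq. (10) shows that its left side is $\asymp V^3\sigma e^{-\sigma}$. Thus at $\theta_*$ we have $\ell<\sigma<3\ell$ and $V^2e^{-\sigma}\asymp1/\ell$. Using (10) again,

$$\int_0^T e^u(x_++V)^2dt\le CV^4\int_{\mathbb R} e^{-V|t|}\min(1,e^{-2V(t+s)})\,dt+o(V)=O(V^3e^{-\sigma})+o(V)=o(V).$$

It follows that $(x_\pm,x_\pm)=o(V)$ and $G=-\langle e^u,x_+\rangle\sim2V^2$. Now (8) and (9) give $\kappa\to1/3$, $\rho\to2/3$ and $r\to0$. Hence $\Delta\to4/9$, and $K_*\sim aV/3\sim aT/6$.

*Positivity of $\rho$.* The largest even eigenvalue of $R$ is continuous in $T$, never equals $1$, and is below $1$ for large $T$. So it is always below $1$, and $\Gamma u=\sum_{i\ge0}R^iu$.

The operator $R$ preserves even functions that decrease on $(0,T/2)$, because $\partial_tRf=-\int_0^te^u(f-\bar f)\le0$. Both $u$ and $\xi$ are such functions, since $2\dot\xi=y_+-y_-$. Chebyshev's covariance inequality gives $(\Gamma u,\xi)\ge0$, so $\rho\ge2\kappa>0$.

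*Small amplitudes.* The convergent Lindstedt expansion is

$$u=A\cos\omega t+\tfrac{A^2}{12}(\cos2\omega t-3)+O(A^3),\qquad \omega=1-A^2/24+O(A^4).$$

If $e_i$ is the power in the $i$th harmonic of $x$, then $G/J=\omega\sum ie_i\sin(2\pi i\theta)/\sum e_i$. Here $e_2/e_1=A^2/36+O(A^4)$, and the higher harmonics contribute $O(A^4)$. So $\theta_*=1/4+O(A^2)$, and at $\theta_*$

$$G/J=1-\tfrac{5}{72}A^2+O(A^4),\qquad \rho=1-\tfrac{5}{72}A^2+O(A^4),\qquad \kappa=\tfrac1{24}A^2+O(A^4).$$

To find $\Delta$, put $f_1=\Pi x$ and $f_2=e^ux_+$. Let $E_i$ be the zero-mean primitive of $xf_i$, which is periodic because $G_s=0$. By (4), the equation $L_0v=f_1$ has the periodic solution

$$v=(E_1-\alpha_1/T')\eta+\Phi x,\qquad \dot\Phi=-\eta f_1-\frac{T'}{T}(E_1-\alpha_1/T').$$

Integrating by parts, $\langle f_2,v\rangle=\alpha_1\alpha_2/T'+S$, where

$$S=\int_0^T\Big[\eta(E_1f_2+E_2f_1)+\frac{T'}{T}E_1E_2\Big]dt .$$

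By (6), $\Delta=4\kappa^2-4\kappa JS/G^2$. To leading order,

$$f_1=-f_2=A\cos\omega t,\qquad \eta=A^{-1}\cos\omega t,\qquad E_1=-E_2=\tfrac14A^2\cos2\omega t .$$

Thus $S\sim-\pi A^2/4$, while $J\sim G\sim\pi A^2$. So $\Delta\sim\kappa$, which lies in $(0,1)$ for small $A$. ∎

## DELAY-COUPLED LASERS

Let $(T,\theta)$ range over a compact subset of $(2\pi,\infty)\times(0,1/2)$. All estimates below are uniform on this set. The quantities (5) always refer to the Toda orbit of period $T$, whose velocity we now denote by $x^0$.

The Floquet analysis will use the following operators on $T$-periodic functions, where $L$ is the linearization of (2):

$$M(\lambda,w)=L+\lambda B+\lambda^2-\varepsilon Kw\,\Pi,\qquad B=2\partial_t+\varepsilon(a+by).$$

**Lemma 2.** For small $\varepsilon$, Eq. (2) has a $T$-periodic solution near the Toda orbit, with smooth coupling $K(T,\theta,\varepsilon)=aJ/G+O(\varepsilon)$. The solution and coupling are locally unique up to time shift.

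There is $\delta>0$ such that, for $|\lambda|\le\delta$ and $|w|\le3$, the operator $M$ has a kernel exactly at the zeros of a function, analytic in $(\lambda,w)$, of the form

$$D=\lambda^2+\varepsilon k_\varepsilon w+\varepsilon a(1-\rho+\rho w)\lambda+\varepsilon^2a^2rw^2+O\big(\varepsilon^2|\lambda|+\varepsilon|\lambda|^2+|\lambda|^4+\varepsilon^3|w|^2\big). \tag{11}$$

Here $k_\varepsilon(T,\theta)=k+O(\varepsilon)$ is smooth and is a positive multiple of $-K_\theta$.

*Proof.* Work in the variable $t/T$. Replace the right side of (2) by $\mu x^0$ and impose $\langle u,x^0\rangle=0$. Since $\ker L_0=\operatorname{span}x^0$, the implicit function theorem determines $u$ and $\mu$. The solution is smooth in $t$, so the usual bootstrap gives smoothness in $\theta$ as well as in the other parameters.

Multiplying by $\dot u$ shows that, for $\varepsilon\ne0$, $\mu=0$ exactly when

$$\langle\dot u,\ \dot u(a+by)+Ky_-\rangle=0 .$$

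At $\varepsilon=0$ this reads $aJ-KG=0$, because $\langle x^2,y\rangle=0$. Since $G>0$, it determines $K$.

The kernel of $L$ is spanned by $\dot u$. Let $\psi=x^0+O(\varepsilon)$ span the adjoint kernel. Solve the invertible bordered system $Mv=\mu x^0$, $\langle x^0,v-\dot u\rangle=0$, and define $D=-(T'/T^2)\langle\psi,Mv\rangle$. Then $D=0$ exactly when $M$ has a kernel. With $\mathcal N=M-L$,

$$\langle\psi,Mv\rangle=\langle\psi,\mathcal N\dot u\rangle-\langle\psi,\mathcal NL^+\mathcal N\dot u\rangle+O\big((|\lambda|+\varepsilon|w|)^3\big),$$

where $L^+=L_0^++O(\varepsilon)$ is the bordered inverse.

Differentiate (2) in $T$ and in $\theta$, and pair with $\psi$. This gives the exact identities

$$\langle\psi,B\dot u\rangle=\varepsilon TK_T\langle\psi,y_-\rangle,\qquad K\langle\psi,\Pi\dot u\rangle=T^{-1}K_\theta\langle\psi,y_-\rangle .$$

At $\varepsilon=0$ we have $\langle\psi,y_-\rangle=-G$, $TK_T=K(1-\rho)/\kappa$ and $K_\theta=-KTG_s/G$. These yield the linear terms of (11), with $k_\varepsilon=T'T^{-3}K_\theta\langle\psi,y_-\rangle$.

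For the quadratic terms use $L_0^+(2\dot x)=(T/T')\eta$ together with (6) and (7). Up to $O(\varepsilon)$, the coefficients of $\lambda^2$, $\varepsilon Kw\lambda$ and $(\varepsilon Kw)^2$ in $\langle\psi,Mv\rangle$ are respectively

$$J-\frac{2T}{T'}\langle y,\eta\rangle=-\frac{T^2}{T'},\qquad -\frac{T}{T'}(\alpha_1+\alpha_2),\qquad -\langle x,\Pi L_0^+\Pi x\rangle .$$

Finally, time reversal makes $D$ even in $\lambda$ at $\varepsilon=0$, so the coefficient of $\lambda^3$ is $O(\varepsilon)$. ∎

From now on, "state" means a state built from Lemma 2. Its Floquet solutions have the form $e^{\lambda t}v_j(t-m_jnT/p)$, with $v_j$ periodic and $|\operatorname{Im}\lambda|\le\pi/T$. They satisfy

$$M(\lambda,1)v_j+\varepsilon Ke^{-\lambda\tau}\sum_lQ_{jl}\Pi v_l=0 .$$

Triangularizing $Q$ shows that $\lambda$ is a Floquet exponent exactly when $M(\lambda,w)$ has a kernel for

$$w=1-\nu e^{-\lambda\tau},\qquad \nu\in\operatorname{spec}Q. \tag{12}$$

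If $\operatorname{Re}\lambda\ge0$, then $|1-w|\le1$, whatever the delay and the network. For such $w$ and small $\varepsilon$, a kernel requires $|\lambda|<\delta$. Indeed, large $\operatorname{Re}\lambda$ is excluded by a Neumann series, using $\|(\partial_t+\lambda)^{-1}\|\le1/\operatorname{Re}\lambda$. The remaining compact set is excluded by perturbation, since $L_0$ has only the Floquet multiplier $1$.

The eigenvalue $\nu=1$ is simple. Suppose that no other $\nu$ gives $\lambda=0$. A Jordan chain for the trivial multiplier, projected on the left Perron vector of $Q$ and paired with $\psi$, would require $D_\lambda(0,0)+\tau D_w(0,0)=0$. So the trivial multiplier is simple whenever this sum is nonzero.

Fix a compact interval $\mathcal T$ of admissible periods. Evaluate $c_\pm=(\rho\pm\sqrt\Delta)/2$ and $q=(1-\rho)c_+>0$ at $\theta_*$.

**Lemma 3.** There are $\beta_0,\varepsilon_0>0$, independent of $\tau$, $n$ and $Q$, such that for $\varepsilon\le\varepsilon_0$ every state with $T\in\mathcal T$ and

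$$k_\varepsilon(T,\theta)=\varepsilon a^2(1+\beta)\,q(T),\qquad |\beta|\le\beta_0, \tag{13}$$

is stable.

*Proof.* By Lemma 1(i), Eq. (13) forces $\theta=\theta_*+O(\varepsilon)$. Put $\lambda=\varepsilon a\Lambda$. For bounded $\Lambda$, Eq. (11) becomes

$$\frac{D}{(\varepsilon a)^2}=(\Lambda+c_+w)(\Lambda+1-\rho+c_-w)+O(\varepsilon+|\beta|).$$

By Rouché's theorem, $D(\cdot,w)$ has exactly two zeros in $|\lambda|<\delta$. In the variable $\Lambda$ they lie near $-c_+w$ and $-(1-\rho)-c_-w$.

On the disc $|1-w|\le1$ we have $|w|^2/2\le\operatorname{Re}w\le2$. The second limiting zero therefore has real part at most $-\min(1-\rho,\,1-\sqrt\Delta)<0$. The first is uniformly in the left half-plane outside any neighbourhood of $w=0$.

Near $w=0$, the first zero of $D$ is simple and analytic in $w$. It is real for real $w$ and vanishes at $w=0$. By Cauchy's estimates it equals

$$-\tilde c\,w+O\big((\varepsilon+|\beta|)|w|^2\big),$$

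with real $\tilde c=c_++O(\varepsilon+|\beta|)$. Since $\operatorname{Re}w\ge|w|^2/2$, its real part is negative for $w\ne0$.

So the only solution of $D=0$ and (12) with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$, $\nu=1$. This exponent is simple, because

$$D_\lambda+\tau D_w=\varepsilon a(1-\rho)+O(\varepsilon^2)+\varepsilon\tau k_\varepsilon>0. \qquad ∎$$

**Lemma 4.** Let $p=2$. There are $C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $\tau\ge1$, a state is unstable if $k_\varepsilon<-C\varepsilon$ or $k_\varepsilon>C(\varepsilon+1/\tau)$.

*Proof.* Use the eigenvalue $\nu=-1$. If $k_\varepsilon<-C\varepsilon$, the real function $D(\lambda,1+e^{-\lambda\tau})$ is negative at $0$ and positive at $\delta$. It therefore has a positive zero.

For the other case, it suffices to find an unstable exponent along a subsequence of any sequence with $\varepsilon\to0$, $k_\varepsilon/\varepsilon\to\infty$ and $k_\varepsilon\tau\to\infty$. Put $\lambda=\sqrt{\varepsilon k_\varepsilon}\,\zeta$ and $h=\tau\sqrt{\varepsilon k_\varepsilon}$. For bounded $\zeta$,

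$$D/(\varepsilon k_\varepsilon)=\zeta^2+w+O\big(\sqrt{\varepsilon/k_\varepsilon}+\varepsilon\big),\qquad w=1+e^{-h\zeta}.$$

The error is both $o(1)$ and $o(h)$. After passing to a subsequence there are three cases.

*Case $h\to0$.* There is a zero $\zeta=i\sqrt2+h/2+o(h)$.

*Case $h\to h_0\in(0,\infty)$.* The function $\zeta^2+1+e^{-h\zeta}$ has zeros in the right half-plane for small $h$, and all such zeros satisfy $|\zeta|^2\le2$. Its only possible imaginary zeros are $\pm i\sqrt2$, where $\operatorname{Re}(d\zeta/dh)=4/(8+h^2)>0$. So it has a right half-plane zero for every $h>0$. Hurwitz's theorem transfers this zero to $D$.

*Case $h\to\infty$.* On the disc $|\zeta-i/\sqrt2|\le1/10$, solve $D=0$ for $w-1$. This gives an analytic function $Z(\zeta)=-(1+\zeta^2)+o(1)$, with $1/4<|Z|<3/4$. For a suitable integer $m$, the map

$$\zeta\mapsto\frac{2\pi im-\log Z(\zeta)}{h}$$

sends the disc into itself. A fixed point satisfies $e^{-h\zeta}=Z(\zeta)$ and has $\operatorname{Re}\zeta=-h^{-1}\ln|Z|>0$. ∎

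## SWITCHING THEOREMS AND CONCLUSIONS

We first treat the pair at fixed delay, with no restriction on the amplitude.

**Theorem 1.**

(i) Fix $\tau$, $n$ and $T>2\pi$ with $\theta=\tau/T-n/2\in(0,1/2)$. Put $\chi=\rho-k\tau/a$. For small $\varepsilon$, the state of index $n$ is stable if $k>0$ and $|\chi|<1$. It is unstable if $k<0$ or $|\chi|>1$.

(ii) For each integer $n$ with $1\le n<\tau/\pi$, there is an open interval of couplings on which a stable state of index $n$ exists for all small $\varepsilon$.

(iii) Given any interval in $(a,\infty)$, there is $c>0$ with the following property. For each large $\tau$ and all sufficiently small $\varepsilon$, the interval contains at least $c\tau$ successive disjoint subintervals that carry stable in-phase and anti-phase states alternately.

*Proof.* (i) For each $\nu=\pm1$, Eqs. (11) and (12) give two zeros in $|\lambda|<\delta$, after decreasing $\delta$ if necessary. For $\nu=1$ they are $0$ and $-\varepsilon a(1-\chi)+O(\varepsilon^2)$. For $\nu=-1$ and $k\ne0$ they are

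$$\pm\sqrt{-2\varepsilon k}-\tfrac12\varepsilon a(1+\chi)+O(\varepsilon^{3/2}).$$

Since $\rho>0$, the inequality $\chi<-1$ implies $k>0$. The claim follows.

(ii) Along the branch $\theta=\tau/T-n/2$, let $T$ increase to $2\tau/n$. Then $\theta\to0$ and $k\to+\infty$. Also $\rho$ stays bounded, because $G$ has a simple zero at $\theta=0$. So $\chi\to-\infty$.

Take the maximal interval ending at $2\tau/n$ on which $k>0$. It cannot extend to $\theta=1/2$. At its left end, either $k=0$ and $\chi=\rho>0$, or $T\to2\pi$ and $\chi\to1$. By continuity it contains an interval on which $|\chi|<1$. There $d\ln K/d\ln J=1-\chi>0$ at $\varepsilon=0$, so an open interval of couplings is covered.

(iii) By Lemma 1(iii), $K_*$ crosses the given interval. Hence there is a range of periods on which $K_*$ lies in that interval and $dK_*/dT>0$. On this range $0<\rho<1$ at $\theta_*$.

For large $\tau$, at least $c\tau$ consecutive indices have a period in this range satisfying $\tau/T-n/2=\theta_*(T)$. The corresponding couplings $K_*(T)$ decrease strictly with $n$. A slight increase of $T$ along each branch gives $k>0$ and $|\chi|<1$. ∎

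In Theorem 1 the bound on $\varepsilon$ depends on $\tau$. The main result removes this dependence.

**Theorem 2.** Let $\mathcal T$ be a compact interval of admissible periods, and let $\mathcal I$ be a compact interval in the interior of $K_*(\mathcal T)$. By Lemma 1, $\mathcal I$ may be any compact interval in $(a,K')$ or in $(K'',\infty)$, for certain $K',K''>a$.

There are $\varepsilon_0,\tau_0,c,C>0$, depending only on $a$, $b$, $\mathcal T$ and $\mathcal I$, such that the following holds for all $\varepsilon\le\varepsilon_0$, all $\tau\ge\tau_0$ and every $Q$.

(i) *Windows.* For at least $cp\tau$ consecutive indices $n$ there are intervals $W_n\subset\mathcal I$, of length $\asymp\varepsilon^2+\varepsilon/\tau$, such that a stable state of index $n$ exists for every $K\in W_n$.

(ii) *Switching.* If $p=2$ and $\tau\le c\,\varepsilon^{-2}$, the $W_n$ are disjoint and ordered by $n$, with gaps $\asymp1/\tau$. For $K\in W_n$, every state of another index with period in $\mathcal T$ is unstable. The stable regime therefore alternates between in-phase and anti-phase from one window to the next.

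(iii) *Coexistence.* If $\tau\ge C\varepsilon^{-2}$, then for every $K\in\mathcal I$ and every residue modulo $p$ there are at least $c\,\varepsilon^2\tau$ stable states with index in that residue class. For $p=2$, both regimes are stable at every such coupling.

*Proof.* Admissibility is an open condition, so we may enlarge $\mathcal T$ slightly. By Lemmas 1 and 2, $k_\varepsilon(T,\cdot)$ has a unique zero $\theta_\varepsilon(T)=\theta_*+O(\varepsilon)$. Near this zero,

$$-\partial_\theta k_\varepsilon\asymp1,\qquad K_T\asymp1,\qquad |K_\theta|\asymp|k_\varepsilon|, \tag{14}$$

and $K_\theta$ has the sign of $-k_\varepsilon$.

Define $T_n$ by $\tau/T_n-\theta_\varepsilon(T_n)=n/p$, and put $K_n=K(T_n,\theta_\varepsilon(T_n),\varepsilon)$. The left side of the defining equation decreases in $T_n$ at a rate $\asymp\tau$. Therefore

$$K_n-K_{n+1}\asymp1/(p\tau), \tag{15}$$

and at least $cp\tau$ of the $K_n$ lie in the middle half of $\mathcal I$.

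(i) Along the branch (3) we have $dT/d\theta=-T^2/\tau$. By (14), condition (13) selects a $\theta$-interval of length $\asymp\varepsilon$ on this branch. On that interval

$$-\frac{dK}{d\theta}=-K_\theta+\frac{T^2}{\tau}K_T\asymp\varepsilon+\frac1\tau .$$

Let $W_n$ be its image under $K$. Lemma 3 gives stability.

(ii) Put $\gamma=\varepsilon+1/\tau$. By Lemma 4, a state of index $m$ that is not unstable has $|k_\varepsilon|=O(\gamma)$. Equations (3) and (14) then give, in turn,

$$\theta-\theta_\varepsilon(T)=O(\gamma),\qquad T-T_m=O(\gamma/\tau),\qquad K-K_m=O(\gamma^2).$$

If $\varepsilon^2\tau$ is small and $\tau$ is large, then $\gamma^2$ is a small multiple of $1/\tau$. By (15), these neighbourhoods of the $K_m$ are disjoint, with gaps $\asymp1/\tau$. The neighbourhood of $K_n$ contains $W_n$, which proves (ii).

(iii) Fix $K\in\mathcal I$ and follow the level curve $K(T,\theta,\varepsilon)=K$. Condition (13) holds on a piece of this curve whose $\theta$-length is $\asymp\varepsilon$. On that piece $dT/d\theta=-K_\theta/K_T\asymp\varepsilon$. So $\tau/T-\theta$ decreases by at least $c\,\varepsilon^2\tau$ along it. Each multiple of $1/p$ that it passes gives a solution of (3), and Lemma 3 makes the corresponding state stable. ∎

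In conclusion, the transition reported in [2] has a rigorous periodic counterpart, and it repeats. Since $T>2\pi$, the pair has at most $\tau/\pi+1$ indices, so the order $\tau$ for the number of alternations is optimal among these states. At the delay $\tau=30$ used in [2], Theorem 1(ii) gives five anti-phase and four in-phase windows for small $\varepsilon$. Each stable orbit is hyperbolic, so it persists as an approximately synchronized orbit under a small mismatch $K_1\ne K_2$.

In the ranges of Theorem 2, the coupling selects among the synchronous states when the delay is well below $\tau_c/\tau_p$ in scaled units. Well above that scale, both regimes are stable and the initial history decides between them. In the epidemic interpretation, a small change of coupling can thus exchange the stability of simultaneous and alternating outbreaks, provided the delay lies in the first range.

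The results have three limits. They concern local stability of periodic states, and they neither establish synchronized chaos nor exclude other attractors. The constants are not explicit, so the value $\varepsilon^2=0.001$ used in [2] is not certified. Finally, we have not proved admissibility at intermediate periods. There Theorem 1 applies, while Theorem 2 requires the inequalities $\rho<1$ and $0<\Delta<1$ to be checked.
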